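\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\sil}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathcal{V}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\red}{\mathrm{Red}}
\newcommand{\bn}[1]{\|#1\|}
\newcommand{\pw}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\desc}{\rightsquigarrow}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\NEXPTIME}{\mathsf{NEXPTIME}}

\begin{document}

\pagestyle{plain}
\mainmatter

\title{Branching Bisimilarity of Normed BPA Processes via Short Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\noindent
Czerwi\'nski and Jan\v{c}ar proved that branching bisimilarity of normed BPA
processes is in $\NEXPTIME$, and He and Huang lowered the bound to $\EXPTIME$.
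These proofs, as well as Jan\v{c}ar's later simplification of the first one,
rest on unique normal forms of processes. We give a short proof that needs no
normal forms. After one fresh variable is added for each set of silently
erasable variables, branching bisimilarity becomes a congruence generated by
equations of polynomial length, and a plain deletion procedure finds these
equations. This yields the $\EXPTIME$ bound directly, for the regularity
problem as well.
\end{abstract}

\section{Introduction}

Bisimilarity is the standard way of saying that two processes behave alike,
and Basic Process Algebra (BPA) is one of the simplest infinite-state models on
which it can be studied. A BPA process is a word of variables of a context-free
grammar. It performs an action by rewriting its leftmost variable, and it is
normed if it can be rewritten to the empty word. Without silent actions,
bisimilarity is decidable for normed BPA~\cite{BBK93}, even in polynomial
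time~\cite{HJM96}, and it stays decidable for all of BPA~\cite{CHS95}.

When some actions are silent, a natural counterpart is branching
bisimilarity~\cite{GW96}, denoted by $\sim$ below. H\"uttel~\cite{Hut91} decided
it for normed systems in which no variable can vanish silently, and
Fu~\cite{Fu13} for all normed systems. The obstacle in the general case is that
a variable $X$ can be \emph{redundant} in front of a word $\gamma$, meaning that
$X\gamma\sim\gamma$, so common suffixes cannot be cancelled. Fu showed that the
truth of $\alpha\gamma\sim\beta\gamma$ depends on $\gamma$ only through its set
of redundant variables.

Czerwi\'nski and Jan\v{c}ar~\cite{CJ14} placed the problem in $\NEXPTIME$. They
define an equivalence, a norm and a notion of prime relative to each set of
redundant variables, prove that relative prime decompositions are unique, and
then guess and verify the decompositions. Jan\v{c}ar~\cite{Jan17} gave the
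simplest form of this argument known to us, in which one guesses an
exponential-size transducer that computes normal forms. He and Huang~\cite{HH15}
obtained a deterministic exponential-time algorithm by a considerably more
technical refinement of relative decompositions. The problem is
$\EXPTIME$-hard~\cite{HY17}, so their bound is optimal.

\textbf{Our contribution} is a proof that uses no relative equivalences, primes,
normal forms or transducers. It has three steps.
\begin{enumerate}
\item We add a variable $M_R$ that silently produces any sequence of variables
from a set $R$. A common suffix can then be replaced with one such variable, so
ordinary equations take the place of relative ones.
\item Every true equation follows from true equations of \emph{polynomial}
length, whereas prime decompositions can be exponentially long. There are thus
only exponentially many candidate equations, and we can list them all.
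\item We give a monotone local test that certifies such equations. The algorithm
deletes candidates until all remaining ones pass the test.
\end{enumerate}
Nothing has to be guessed, so the proof of the $\NEXPTIME$ bound of~\cite{CJ14}
also gives the $\EXPTIME$ bound of~\cite{HH15}. The same holds for the regularity
problem, which is in $\NEXPTIME$ by~\cite{CJ14} and for which $\EXPTIME$ was
announced by Yin~\cite{Yin16}. Thus the bounds are known; what is new is the
proof.

\emph{Remark.}
Several ingredients are borrowed. Proposition~\ref{prop:norm} is Fu's, and
Lemma~\ref{lem:cancel} is a variant of his result mentioned above. The variables
$M_R$ play the role that the empty word has in the $R$-bisimilarity
of~\cite{HH15}; similar variables occur in an example in~\cite{CJ14}. Checking
equations modulo the congruence they generate is Caucal's method of
self-bisimulations~\cite{Cau90}. Splitting an equation along a path to the empty
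word, and deleting candidates, are familiar from the case without silent actions
(see, e.g., \cite{HJM96,Jan13}). Moves with a silent prefix are also compared
in~\cite{CJ14,Jan17}, and our last step for regularity adapts the loop criterion
of~\cite{CJ14}. We reprove all that we need of these works.

\emph{Structure of the paper.}
Section~\ref{sec:prelim} fixes the notation and states the results. The three
steps are carried out in Sections~\ref{sec:star}, \ref{sec:short}
and~\ref{sec:claims}. Section~\ref{sec:algo} presents the two algorithms.

\section{Preliminaries, and the results}\label{sec:prelim}

We write $\eps$ for the empty word and $|\alpha|$ for the length of a word
$\alpha$.

\subsubsection*{Branching bisimilarity.}
A \emph{labelled transition system} (LTS) consists of states and of transitions
$s\trans{a}t$ labelled by actions. The action $\tau$ is \emph{silent}, and the
others are \emph{visible}. By $s\sil t$ we mean that a possibly empty path of
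silent transitions leads from $s$ to $t$.

A symmetric relation $\calB$ on states is a \emph{branching bisimulation} if, for
all $(s,t)\in\calB$ and $s\trans{a}s'$,
\begin{itemize}
\item either $a=\tau$ and $(s',t)\in\calB$,
\item or there is a path $t=t_0\trans{\tau}\cdots\trans{\tau}t_k\trans{a}t'$,
$k\geq 0$, with $(s',t')\in\calB$ and $(s,t_i)\in\calB$ for all $i\leq k$.
\end{itemize}
If $(s,t_i)\in\calB$ is required only for $i=k$, we call $\calB$ a \emph{relaxed
bisimulation}. The union $\sim$ of all branching bisimulations is itself one; it
is called \emph{branching bisimilarity}, and we call the states related by it
\emph{equivalent}.

We take two general facts from~\cite{GW96,Bas96}: in every LTS, $\sim$ is an
equivalence relation, and it contains every relaxed bisimulation. (The second
fact follows from the stuttering lemma.) No other result is used without proof.

\subsubsection*{Normed BPA systems.}
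A \emph{BPA system} $\calG$ is given by a finite set $\var$ of \emph{variables}
and a finite set of \emph{rules} $X\trans{a}\delta$, where $X\in\var$,
$\delta\in\var^*$, and $a$ is an action. The states of its LTS are the words in
$\var^*$, and the transitions are $X\gamma\trans{a}\delta\gamma$ for all rules
$X\trans{a}\delta$ and words $\gamma$. The system is \emph{normed} if every
variable has a path to $\eps$. A word $\alpha$ is \emph{erasable} if
$\alpha\sil\eps$.

\subsubsection*{Results.}
Given a normed BPA system and words $\alpha,\beta$, the \emph{branching
bisimilarity problem} asks whether $\alpha\sim\beta$. Given a normed BPA system
and a word $\alpha$, the \emph{regularity problem} asks whether $\alpha$ is
equivalent to a state of some finite LTS.

\begin{theorem}\label{th:bisim}
Branching bisimilarity of normed BPA processes can be decided in deterministic
exponential time. In particular, the problem is in $\NEXPTIME$.
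\end{theorem}

\begin{theorem}\label{th:reg}
Regularity of normed BPA processes can be decided in deterministic exponential
time. In particular, the problem is in $\NEXPTIME$.
\end{theorem}

\subsubsection*{Two conventions.}
A variable is \emph{silent} if no path from it contains a visible action. By
normedness, a variable is non-silent iff one of its rules has a visible action or
a non-silent variable on the right-hand side, so the silent variables can be
found in polynomial time. They are erasable, and they rewrite only to words of
silent variables. Hence, if we delete them from the system and from all words,
then relating each word with its image gives a branching bisimulation. Adding a
loop $s\trans{\tau}s$ to a state does not affect $\sim$ either. We therefore
assume that
\begin{center}
\emph{no variable is silent, and each variable $X$ has the \textbf{idle rule}
$X\trans{\tau}X$.}
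\end{center}

\begin{proposition}\label{prop:basic}
In a normed system that obeys these conventions:
\\
(1) If $\alpha\sim\eps$, then $\alpha=\eps$.
\\
(2) If $\alpha\sim\beta$, then each transition $\alpha\trans{a}\alpha'$ has an
\emph{answer}: a path $\beta\sil\zeta\trans{a}\zeta'$ where $\zeta'\sim\alpha'$
and all words up to and including $\zeta$ are equivalent to $\alpha$.
\\
(3) The relation $\sim$ is a congruence with respect to concatenation.
\end{proposition}

\begin{proof}
(1): A nonempty word has a path containing a visible action, and $\eps$ has none.

(2): This is the second case of the definition. In the first case we use the idle
transition of $\beta$, which is nonempty by (1).

(3): Both $\{(\gamma\alpha,\gamma\beta)\mid\alpha\sim\beta\}$ and
$\{(\alpha\gamma,\beta\gamma)\mid\alpha\sim\beta\}$, with $\gamma$ arbitrary, are
branching bisimulations. For the latter, note that by (1) the words
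$\alpha,\beta$ are both empty or both nonempty.
\qed
\end{proof}

If $\alpha\sim\beta$, we \emph{match} a path from $\alpha$ by concatenating
answers to its transitions, starting from $\beta$. Each word on the matching path
is equivalent to a word on the given path, and the two paths end in equivalent
words.

\subsubsection*{The bound $N$.}
Let $n=|\var|$, and let $r$ be the maximal length of a right-hand side. We fix
$N$ as the maximum of $2$, $nr$, and the lengths of the input words. It is
polynomial in the size of the input, and
\begin{equation}\label{eq:path}
\text{each variable has a path to $\eps$ whose words all have length at most $N$.}
\end{equation}
Indeed, normedness lets us list the variables as $X_1,\dots,X_n$ so that each
$X_i$ has a rule whose right-hand side contains only earlier variables. By
induction, $X_i$ reaches $\eps$ through words of length at most $ir$.

\section{Star variables, and cancellation}\label{sec:star}

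For each nonempty set $R\subseteq\var$ of erasable variables we add a fresh
\emph{star variable} $M_R$, with the rules
\[
M_R\trans{\tau}\eps,\qquad M_R\trans{\tau}M_R,\qquad
M_R\trans{\tau}XM_R\quad(X\in R).
\]
We also put $M_\emptyset=\eps$. The extended system is normed, obeys both
conventions, satisfies~(\ref{eq:path}), and has right-hand sides of length at
most $N$. The words of $\var^*$ keep their transitions, so $\sim$ does not change
on them. \emph{From now on we work in the extended system}, but $\var$ still
denotes the set of original variables.

\subsubsection*{Branching norm.}
A transition $\alpha\trans{a}\beta$ is \emph{inert} if $a=\tau$ and
$\alpha\sim\beta$. Following Fu~\cite{Fu13}, let $\bn{\alpha}$ be the least
number of non-inert transitions on a path from $\alpha$ to $\eps$.

\begin{proposition}\label{prop:norm}
\hfill\\
(1) If $\alpha\sim\beta$, then $\bn{\alpha}=\bn{\beta}$.
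\\
(2) We have $\bn{\delta\gamma}\geq\bn{\gamma}$, with equality iff
$\delta\gamma\sim\gamma$.
\\
(3) If $\delta\gamma\sim\gamma$, then each variable $Z$ in $\delta$ is erasable
and satisfies $Z\gamma\sim\gamma$.
\end{proposition}

\begin{proof}
(1): Follow a path from $\alpha$ to $\eps$, and answer only its non-inert
transitions, starting from $\beta$. Each answer has at most one non-inert
transition, and we end in $\eps$ by Prop.~\ref{prop:basic}(1). Hence
$\bn{\beta}\leq\bn{\alpha}$, and the converse is symmetric.

(2), (3): Every path from $\delta\gamma$ to $\eps$ first consumes $\delta$ and so
reaches $\gamma$. This gives the inequality, and $\delta\gamma\sim\gamma$ gives
equality by (1). In the case of equality, $\delta$ can be consumed by inert
transitions, so $\delta\gamma\sim\gamma$. For each suffix $Z\delta'$ of $\delta$,
this inert path visits $Z\delta'\gamma$ and then $\delta'\gamma$. Hence $Z$ is
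erasable, and $Z\gamma\sim Z\delta'\gamma\sim\gamma$.
\qed
\end{proof}

\subsubsection*{One variable replaces a suffix.}
For a word $\gamma$ we put
\[
\red(\gamma)=\{X\in\var\mid X\gamma\sim\gamma\}
\qquad\text{and}\qquad M(\gamma)=M_{\red(\gamma)}.
\]
The word $M(\gamma)$ is defined thanks to Prop.~\ref{prop:norm}(3), and its
length is at most $1$.

\begin{proposition}\label{prop:star}
Let $R\subseteq\var$ be a set of erasable variables.
\\
(1) $R\subseteq\red(M_R)$.
\\
(2) $M_R\gamma\sim\gamma$ iff $R\subseteq\red(\gamma)$.
\end{proposition}

\begin{proof}
(1): For $X\in R$ we have $XM_R\sil M_R\sil XM_R$, and mutual reachability by
silent paths is a relaxed bisimulation.

(2): If $M_R\gamma\sim\gamma$ and $X\in R$, then
$X\gamma\sim XM_R\gamma\sim M_R\gamma\sim\gamma$.

Conversely, let $\emptyset\neq R\subseteq\red(\gamma)$. We extend $\sim$ by all
pairs $(\lambda M_R\gamma,\xi)$ where $\lambda\gamma\sim\xi$, and by their
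converses. It suffices to check that the result is a relaxed bisimulation, so
consider such a pair.
\begin{itemize}
\item If $\lambda\neq\eps$, then for
$\lambda M_R\gamma\trans{a}\lambda'M_R\gamma$ we use the answer of $\xi$ to
$\lambda\gamma\trans{a}\lambda'\gamma$.
\item If $\lambda=\eps$, then each transition of $M_R\gamma$ is silent and leads
to $\gamma$, to $M_R\gamma$, or to $XM_R\gamma$ with $X\in R$. These words are
related to $\xi$, since $X\gamma\sim\gamma\sim\xi$.
\item For a transition of $\xi$, we take its answer from $\lambda\gamma$ and
perform it from $\lambda M_R\gamma$, erasing $M_R$ if the answer goes on after
consuming $\lambda$. The words of the answer are either unchanged or have $M_R$
inserted before the suffix $\gamma$, so the required pairs are related.
\qed
\end{itemize}
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $M=M(\gamma)$. Then $M\gamma\sim\gamma$, and for all $\alpha,\beta$,
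\[
\alpha\gamma\sim\beta\gamma \quad\text{iff}\quad \alpha M\sim\beta M.
\]
\end{lemma}

\begin{proof}
Prop.~\ref{prop:star}(2) gives $M\gamma\sim\gamma$. Hence $\alpha M\sim\beta M$
implies $\alpha\gamma\sim\alpha M\gamma\sim\beta M\gamma\sim\beta\gamma$.

For the other direction, note first that $Z\gamma\sim\gamma$ implies $ZM\sim M$
for every variable $Z$. For $Z\in\var$ this is Prop.~\ref{prop:star}(1). For
$Z=M_R$, Prop.~\ref{prop:star} gives $R\subseteq\red(\gamma)\subseteq\red(M)$,
and then $M_RM\sim M$. By Prop.~\ref{prop:norm}(3) it follows that
$\alpha\gamma\sim\gamma$ implies $\alpha M\sim M$.

We now check that
$\{(\alpha M,\beta M)\mid\alpha\gamma\sim\beta\gamma\}\cup{\sim}$ is a branching
bisimulation. Let $\alpha\gamma\sim\beta\gamma$. If $\alpha\gamma\sim\gamma$,
then $\alpha M\sim M\sim\beta M$. Otherwise $\alpha\neq\eps$, so any transition
of $\alpha M$ has the form $\alpha M\trans{a}\alpha'M$ where
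$\alpha\trans{a}\alpha'$. The answer of $\beta\gamma$ to
$\alpha\gamma\trans{a}\alpha'\gamma$ stays in the class of $\alpha\gamma$ until
its last step, so it does not visit $\gamma$ before that step. It is thus a path
from $\beta$ with $\gamma$ appended, and appending $M$ instead gives the required
path from $\beta M$.
\qed
\end{proof}

\begin{example}
With the rules $A\trans{a}\eps$, $A\trans{\tau}\eps$, $B\trans{a}B$,
$B\trans{b}\eps$ we have $AB\sim B$, although $A\not\sim\eps$. Here
$M(B)=M_{\{A\}}$, and the lemma turns $AB\sim B$ into
$AM_{\{A\}}\sim M_{\{A\}}$.
\end{example}

\section{Short equations}\label{sec:short}

\subsubsection*{Splitting an equation.}
We say that $\sigma$ is \emph{below} $\rho$ if $\sigma\not\sim\lambda\rho$ for
all nonempty $\lambda$. The word $\eps$ is below every word, and a word below
$\rho$ is also below every word that has $\rho$ as a suffix.

\begin{lemma}[Splitting]\label{lem:split}
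Let $\lambda\rho\sim\nu\sigma$, where $\nu\neq\eps$ and $\sigma$ is below $\rho$.
Then $\rho\sim\mu\nu'\sigma$ for a proper suffix $\nu'$ of $\nu$ and a word $\mu$
with $|\mu|\leq N$.
\end{lemma}

\begin{proof}
By~(\ref{eq:path}) there is a path from $\nu\sigma$ to $\sigma$ whose words all
have the stated form $\mu\nu'\sigma$. Match it from $\lambda\rho$. If the
matching path avoided $\rho$, it would end in a word $\lambda'\rho\sim\sigma$
with $\lambda'\neq\eps$, which is excluded. So it visits $\rho$, and $\rho$ is
equivalent to a word on the first path.
\qed
\end{proof}

Taking $\sigma=\eps$, we get the following bound (which is trivial for
$\nu=\eps$).

\begin{corollary}\label{cor:suffix}
If $\zeta\sim\nu$, then each suffix of $\zeta$ is equivalent to a word of length
at most $|\nu|+N$.
\end{corollary}

\subsubsection*{Bounded derivations.}
A word is \emph{short} if its length is at most $3N$, and \emph{bounded} if its
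length is at most $30N$. For a set $E$ of pairs of short words, let $\approx_E$
be the least equivalence relation on bounded words that contains $E$ and in which
$\alpha\approx_E\beta$ implies $\lambda\alpha\rho\approx_E\lambda\beta\rho$
whenever the last two words are bounded.

\begin{lemma}\label{lem:short}
Let $E$ contain all pairs of equivalent nonempty short words. If
$\alpha\sim\beta$ and $|\alpha|+|\beta|\leq 30N$, then $\alpha\approx_E\beta$.
\end{lemma}

\begin{proof}
We use induction on $\ell=|\alpha|+|\beta|$. If one word is empty, or both are
short, there is nothing to prove. So let $|\alpha|\geq|\beta|\geq 1$ and
$|\alpha|>3N$, and write $\alpha=\alpha_1\alpha_2$ with $|\alpha_1|=N$.

Lemma~\ref{lem:split}, with $\sigma=\eps$, gives $\beta=\beta_1\beta_2$ and
$\alpha_2\sim\mu\beta_2$, where $\beta_1\neq\eps$ and $|\mu|\leq N$. Hence
$\alpha_1\mu\beta_2\sim\beta_1\beta_2$. With $M=M(\beta_2)$,
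Lemma~\ref{lem:cancel} supplies the last two of the equations
\[
\alpha_2\sim\mu\beta_2,\qquad \beta_2\sim M\beta_2,\qquad
\alpha_1\mu M\sim\beta_1M.
\]
Their total lengths are at most $\ell-1$, $2|\beta|-1$ and $2N+2+|\beta|$,
respectively. All three numbers are smaller than $\ell$ (recall that $N\geq2$),
so the three equations hold for $\approx_E$. Therefore
\[
\alpha_1\alpha_2\;\approx_E\;\alpha_1\mu\beta_2\;\approx_E\;
\alpha_1\mu M\beta_2\;\approx_E\;\beta_1M\beta_2\;\approx_E\;\beta_1\beta_2,
\]
since each word in this chain has length at most $\ell$.
\qed
\end{proof}

\section{Self-justifying sets of claims}\label{sec:claims}

It remains to recognize the true short equations. It is not enough to check that
each transition has an answer modulo the congruence generated by the equations;
this is a known problem with silent actions (cf.~\cite{SM92}). For instance, with
the rules $A\trans{a}\eps$, $A\trans{c}\eps$, $B\trans{\tau}A$, $C\trans{c}\eps$,
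the equations $A=B$ and $B=C$ pass such a check, although $A\not\sim C$. We
therefore compare \emph{all} transitions that two words can perform after silent
steps. There may be infinitely many of these, and the claims defined below serve
as a finite inductive invariant for the comparison.

\subsubsection*{Pointed words.}
Let $T_k(\alpha)$ be the set of transitions $\xi\trans{a}\xi'$ such that $\alpha$
reaches $\xi$ by at most $k$ silent steps, and let
$T(\alpha)=\bigcup_kT_k(\alpha)$. For a set $U$ of transitions, $U\rho$ arises by
appending $\rho$ to the source and the target of each member. Clearly
\begin{equation}\label{eq:concat}
T(\alpha\gamma)=
\begin{cases}
T(\alpha)\gamma\cup T(\gamma) & \text{if $\alpha$ is erasable,}\\
T(\alpha)\gamma & \text{otherwise.}
\end{cases}
\end{equation}

A \emph{pointed word} $u=\pw{\alpha}{\rho}$ consists of a nonempty \emph{head}
$\alpha$ and a \emph{tail} $\rho$. We think of it as the word
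$\bar u=\alpha\rho$ in which the tail must not be rewritten, and we put
\[
T_k(u)=T_k(\alpha)\rho,\qquad T(u)=T(\alpha)\rho,\qquad
u\theta=\pw{\alpha}{\rho\theta}.
\]
In particular, $T_0(u)$ is the set of transitions from $\bar u$. A \emph{descent}
is a step
\[
\pw{\alpha_1X\alpha_2}{\rho}\;\desc\;\pw{\delta}{\alpha_2\rho}
\]
where $\alpha_1$ is erasable and $X\trans{\tau}\delta$ is a rule with
$\delta\neq\eps$.

\begin{proposition}\label{prop:descent}
\hfill\\
(1) If $u\desc u'$, then $T(u')\subseteq T(u)$.
\\
(2) For $k\geq1$, each transition in $T_k(u)$ lies in $T_0(u)$, or in
$T_{k-1}(u')$ for some descent $u\desc u'$.
\end{proposition}

\begin{proof}
(1) is immediate. For (2) we may assume that $u=\pw{\alpha}{\eps}$. Take a path
$\alpha\sil\xi\trans{a}\xi'$ with at least one and at most $k$ steps before
$\xi$. Write $\alpha=\alpha_1X\alpha_2$, where $X$ is the rightmost letter of
$\alpha$ that is rewritten on the path; then $\alpha_1$ is erasable.

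If $X$ is rewritten by the last step, then this step lies in
$T_0(\pw{X}{\alpha_2})$, and $u\desc\pw{X}{\alpha_2}$ by the idle rule. Otherwise
$X$ is rewritten by a rule $X\trans{\tau}\delta$, and the rest of the path is a
nonempty path from $\delta$ with $\alpha_2$ appended. Then $\delta\neq\eps$, and
the last step lies in $T_{k-1}(\pw{\delta}{\alpha_2})$.
\qed
\end{proof}

\subsubsection*{Claims, and their justification.}
A \emph{claim} is a pair $(u,v)$ of pointed words whose heads are short and whose
tails have length at most $4N$. Informally, it asserts that each transition in
$T(u)$ has an equivalent one in $T(v)$.

For a set $\calS$ of claims, let $E(\calS)$ be the set of pairs $(\alpha,\beta)$
for which both $(\pw{\alpha}{\eps},\pw{\beta}{\eps})$ and
$(\pw{\beta}{\eps},\pw{\alpha}{\eps})$ are in $\calS$. We write $\approx_\calS$
for $\approx_{E(\calS)}$. An \emph{$\calS$-walk} is a finite sequence of pointed
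words $w$, each with $\bar w$ bounded, in which every step is a descent or
replaces the tail with a $\approx_\calS$-related word. It may have no steps.

We say that $\calS$ \emph{justifies} a claim $(u,v)$ if the following two
conditions hold.
\begin{description}
\item[(J1)] For each transition $\bar u\trans{a}\xi'$, there are an $\calS$-walk
from $v$ to some $w$ and a transition $\bar w\trans{a}\zeta'$ such that
$\bar u\approx_\calS\bar w$ and $\xi'\approx_\calS\zeta'$.
\item[(J2)] For each descent $u\desc\pw{\delta}{\rho'}$, there are a claim
$(\pw{\delta}{\rho''},w)\in\calS$ and a word $\theta$ such that
$\rho'\approx_\calS\rho''\theta$ and some $\calS$-walk leads from $v$ to
$w\theta$.
\end{description}
The set $\calS$ is \emph{self-justifying} if it justifies each of its members.
Note that (J1) and (J2) use equations to change tails, but never to change a head
that still has to move.

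\begin{lemma}[Soundness]\label{lem:sound}
If $\calS$ is self-justifying, then $E(\calS)\subseteq{\sim}$.
\end{lemma}

\begin{proof}
Let $\equiv$ be the least congruence on all words that contains $E(\calS)$. It
contains $\approx_\calS$, and it relates $\eps$ only to itself, since heads are
nonempty. For sets of transitions, write $U\sqsubseteq U'$ if for each
$\xi\trans{a}\xi'$ in $U$ there is $\zeta\trans{a}\zeta'$ in $U'$ with
$\xi\equiv\zeta$ and $\xi'\equiv\zeta'$. This is a preorder, and
$U\sqsubseteq U'$ together with $\rho\equiv\rho'$ implies
$U\rho\sqsubseteq U'\rho'$. Using also Prop.~\ref{prop:descent}(1), we get
$T(w)\sqsubseteq T(v)$ whenever an $\calS$-walk leads from $v$ to $w$.

We show by induction on $k$ that $T_k(u)\sqsubseteq T(v)$ for all
$(u,v)\in\calS$. For $k=0$ this follows from (J1). For $k\geq1$, by
Prop.~\ref{prop:descent}(2) it suffices to consider a descent
$u\desc\pw{\delta}{\rho'}$, for which (J2) and the induction hypothesis give
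\[
T_{k-1}(\pw{\delta}{\rho'})\;\sqsubseteq\;T_{k-1}(\pw{\delta}{\rho''})\,\theta
\;\sqsubseteq\;T(w)\,\theta\;=\;T(w\theta)\;\sqsubseteq\;T(v).
\]

Call $\alpha$ and $\beta$ \emph{alike} if $\alpha\equiv\beta$ and
$T(\alpha)\sqsubseteq T(\beta)\sqsubseteq T(\alpha)$. This is an equivalence
relation, and we have just shown that it contains $E(\calS)$. Alike words are
both erasable or both not, because a nonempty $\alpha$ is erasable iff
$T(\alpha)$ contains a silent transition to $\eps$. So being alike is a
congruence by~(\ref{eq:concat}), and it thus coincides with $\equiv$.

Consequently, if $\alpha\equiv\beta$ and $\alpha\trans{a}\alpha'$, then
$\beta\sil\zeta\trans{a}\zeta'$ with $\alpha\equiv\zeta$ and
$\alpha'\equiv\zeta'$. Hence $\equiv$ is a relaxed bisimulation.
\qed
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
There is a self-justifying set $\calS$ such that $E(\calS)$ contains all pairs of
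equivalent nonempty short words.
\end{lemma}

\begin{proof}
Let $\calS$ consist of the claims $(\pw{\alpha}{\rho},\pw{\beta}{\sigma})$ such
that
\begin{equation}\label{eq:valid}
\text{$\sigma$ is below $\rho$,\quad and\quad $\beta\sil\beta'$ for some $\beta'$
with $\beta'\sigma\sim\alpha\rho$.}
\end{equation}
The case $\rho=\sigma=\eps$, $\beta'=\beta$ shows that $E(\calS)$ contains the
required pairs. By Lemma~\ref{lem:short}, any two equivalent words of length at
most $15N$ are thus related by $\approx_\calS$. All words that we need to relate
below are within this bound.

Fix $(u,v)\in\calS$, where $u=\pw{\alpha}{\rho}$ and $v=\pw{\beta}{\sigma}$, and
take $\beta'$ as in~(\ref{eq:valid}). Note that $|\bar u|\leq7N$.

\smallskip
\emph{Building a walk.}
Let $\xi\trans{a}\xi'$ be any transition in $T(u)$ with $|\xi|\leq8N$. There is a
path $\alpha\rho\sil\xi\trans{a}\xi'$ whose words up to and including $\xi$ have
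the form $\lambda\rho$ with $\lambda\neq\eps$. Matching it from $\beta'\sigma$,
we get $\beta'\sigma\sil\zeta\trans{a}\zeta'$ with $\zeta\sim\xi$ and
$\zeta'\sim\xi'$. Each word up to and including $\zeta$ is equivalent to such a
$\lambda\rho$, so it differs from $\sigma$. Hence $\zeta\trans{a}\zeta'$ lies in
$T(v)$, and repeated use of Prop.~\ref{prop:descent}(2) yields descents
\[
v=\pw{\beta_0}{\sigma_0}\desc\pw{\beta_1}{\sigma_1}\desc\cdots\desc
\pw{\beta_m}{\sigma_m}\qquad\text{with }\ \beta_m\sigma_m=\zeta.
\]
Write $\sigma_{i+1}=\nu_i\sigma_i$ for $i<m$, and put $\nu_m=\beta_m$. All
$\beta_i$ are short, and so are their suffixes $\nu_i$.

Each $\sigma_i$ is a suffix of $\zeta\sim\xi$, so Corollary~\ref{cor:suffix}
gives $\theta_i\sim\sigma_i$ with $|\theta_i|\leq9N$. We obtain an $\calS$-walk
from $v$ that visits every $\pw{\beta_i}{\theta_i}$: first replace $\sigma_0$
with $\theta_0$, and then alternate the descent
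$\pw{\beta_i}{\theta_i}\desc\pw{\beta_{i+1}}{\nu_i\theta_i}$ with the replacement
of $\nu_i\theta_i$ by the equivalent word $\theta_{i+1}$.

\smallskip
\emph{Condition (J1).}
Build the walk for the given transition $\bar u\trans{a}\xi'$. We have
$\zeta'=\eta\sigma_m$ where $\beta_m\trans{a}\eta$. So the walk reaches
$w=\pw{\beta_m}{\theta_m}$, and $\bar w\trans{a}\eta\theta_m$, where
$\bar w\sim\bar u$ and $\eta\theta_m\sim\xi'$. These four words have length at
most $13N$.

\smallskip
\emph{Condition (J2).}
Given $u\desc\pw{\delta}{\rho'}$, build the walk for the idle transition of
$\xi=\delta\rho'$. This transition lies in $T(u)$, and $|\xi|\leq8N$. The word
$\sigma_0=\sigma$ is below $\rho'$, since $\rho$ is a suffix of $\rho'$. Let
$i\leq m$ be the largest index for which $\sigma_i$ is below $\rho'$. Then
\[
\nu_i\sigma_i\sim\lambda\rho'\quad\text{for some }\lambda\neq\eps\,;
\]
for $i<m$ this holds by maximality, and for $i=m$ because
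$\zeta\sim\delta\rho'$. As $\sigma_i$ is below $\rho'$, we have $\nu_i\neq\eps$.
So Lemma~\ref{lem:split} gives a word $\mu$ with $\rho'\sim\mu\sigma_i$ and
$|\mu|<4N$. We put $M=M(\sigma_i)$ and check~(\ref{eq:valid}) for the claim
\[
(\pw{\delta}{\mu M},\pw{\beta_i}{M}),
\]
using one direction of Lemma~\ref{lem:cancel} for each part.
\begin{itemize}
\item If $M\sim\lambda'\mu M$ with $\lambda'\neq\eps$, then
$\sigma_i\sim\lambda'\mu\sigma_i\sim\lambda'\rho'$, which is impossible. So $M$
is below $\mu M$.
\item The descents from $\pw{\beta_i}{\sigma_i}$ onwards show that
$\zeta=\beta''\sigma_i$ where $\beta_i\sil\beta''$. From
$\beta''\sigma_i\sim\delta\rho'\sim\delta\mu\sigma_i$ we get
$\beta''M\sim\delta\mu M$.
\end{itemize}
The claim is therefore in $\calS$. Finally, $\theta_i\sim M\theta_i$, since
$\sigma_i\sim M\sigma_i$. So the walk to $\pw{\beta_i}{\theta_i}$ can be
continued to $\pw{\beta_i}{M}\theta_i$. Moreover, $\rho'\sim\mu M\theta_i$, and
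both these words have length at most $13N$. Thus (J2) holds with
$\theta=\theta_i$.
\qed
\end{proof}

\section{Exponential-time algorithms}\label{sec:algo}

\subsubsection*{Bisimilarity problem (Theorem~\ref{th:bisim}).}
The algorithm is the following:
\begin{quote}
Start with the set of all claims. As long as the current set has a member that it
does not justify, delete that member.
\end{quote}
The final set $\calS^*$ is self-justifying. A claim justified by a set is also
justified by every larger set, so no member of the set from
Lemma~\ref{lem:complete} is ever deleted. Together with Lemma~\ref{lem:sound},
this shows that for all nonempty short words $\alpha,\beta$,
\[
\alpha\sim\beta\quad\text{iff}\quad(\alpha,\beta)\in E(\calS^*).
\]
The input words are short, and empty words are handled by
Prop.~\ref{prop:basic}(1).

The extended system has at most $n+2^n$ variables, so there are $2^{O(nN)}$
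bounded words and $2^{O(nN)}$ claims. Each round computes $\approx_\calS$ by
closing a relation on bounded words, finds the $\calS$-walks by graph
reachability, and checks (J1) and (J2) by exhaustive search. (The erasable
variables are found beforehand by the usual marking procedure.) This takes time
polynomial in $2^{nN}$ and in the size of the input, and every round except the
last deletes a claim. Theorem~\ref{th:bisim} is proved.
\qed

\subsubsection*{Regularity problem (Theorem~\ref{th:reg}).}
A word $\alpha\in\var^*$ is equivalent to a state of a finite LTS iff the words
reachable from it fall into finitely many classes of $\sim$. For one direction we
match paths in the finite LTS; for the other we take the quotient of the
reachable words by $\sim$.

For each rule $X\trans{a}\delta'Y\delta$ of $\calG$, call $Y\delta\gamma$ a
\emph{successor} of $X\gamma$, and call this step \emph{growing} if
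$\delta\gamma\not\sim\gamma$. Consider the words obtained from the nonempty
suffixes of $\alpha$ by repeatedly taking successors. By normedness, they are all
reachable from $\alpha$. Their set is closed under taking nonempty suffixes (by
induction on the number of steps), and hence under transitions to nonempty words.
So they are exactly the nonempty words reachable from $\alpha$.

Let the \emph{type} of $X\gamma$ be the pair $(X,M)$ where $M=M(\gamma)$. By
Lemma~\ref{lem:cancel},
\[
M(\delta\gamma)=M(\delta M),\qquad\text{and}\qquad
\delta\gamma\sim\gamma\ \text{ iff }\ \delta M\sim M.
\]
The successor steps thus induce a finite multigraph on the pairs $(X,M_R)$. For
each rule $X\trans{a}\delta'Y\delta$, with a chosen occurrence of $Y$, it has an
arc from $(X,M)$ to $(Y,M(\delta M))$, which is growing iff $\delta M\not\sim M$.
This graph and the types of the nonempty suffixes of $\alpha$ are determined by
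equivalences between short words, so we can compute them from $\calS^*$ in
exponential time. There are two cases.
\begin{itemize}
\item Some growing arc lies on a cycle reachable from one of these types. By
Prop.~\ref{prop:norm}(2), repeating the cycle gives reachable words of unbounded
branching norm. By Prop.~\ref{prop:norm}(1), they fall into infinitely many
classes.
\item There is no such arc. Then each path from one of these types uses each
growing arc at most once. Omitting the factors $\delta$ added by non-growing
steps does not change the class of a word. So each reachable word is equivalent
to a word of length at most $|\alpha|+Ne$, where $e$ is the number of arcs, and
only finitely many classes are reachable.
\end{itemize}
A search in the graph tells which case holds, and Theorem~\ref{th:reg} is proved.
\qed

\end{document}
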